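\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathcal]{eucal}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

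\begin{document}

\title[Dominance and positive entropy]
{A short proof that dominance is equivalent to positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austin, Glasner, Thouvenot and Weiss proved that an ergodic system is
isomorphic to its generic extension if and only if its entropy is positive.
We give a simpler proof. In positive entropy, once the weak Pinsker theorem
has been applied, a lemma about permutations of the discrete cube takes the
place of the relative Ornstein theory. In zero entropy, disjointness from a
Bernoulli shift takes the place of slow entropy. The proof covers infinite
entropy and free actions of countable amenable groups.
\end{abstract}

\keywords{dominant systems, generic extensions, relative generators,
disjointness}
\subjclass[2020]{37A35, 37A05, 37A15, 37A20}

\maketitle
\tableofcontents

\section*{Introduction}

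An ergodic system is \emph{dominant} when most of its extensions, in the sense
of Baire category, are isomorphic to the system itself. Austin, Glasner,
Thouvenot and Weiss \cite{AGTW} showed that this happens precisely in positive
entropy. They also proved the positive entropy half for free actions of
amenable groups, and Lott \cite{Lo} supplied the other half for those groups.
This note gives a short proof of all these statements.

Here is the setting. Let $\Xb=(X,\Xcal,\mu,T)$ be an invertible ergodic system
on a standard probability space. As in \cite{AGTW} we take this space to be
nonatomic; the entropy may be infinite. Let $(I,\la)$ be $\{0,1\}^{\N}$ with
the fair product measure, a convenient model of the unit interval, and put
$Y=X\times I$ with the measure $\mu\times\la$. A \emph{cocycle} is a measurable
map $x\mapsto S_x$ from $X$ to the automorphisms of $(I,\la)$. It determines
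the extension
\[
\hat S(x,u)=(Tx,S_xu).
\]
The weak topology on the automorphisms of $Y$ makes the set $\Scal$ of cocycles
a Polish space.

\begin{defn}
The system $\Xb$ is \emph{dominant} if $\{S\in\Scal:\hat S\cong T\}$ contains a
dense $G_\delta$ set.
\end{defn}

\begin{thm}[\cite{AGTW}, \cite{Lo}]\label{main}
An ergodic system is dominant if and only if it has positive entropy. The same
holds for free ergodic actions of any countably infinite amenable group.
\end{thm}

For Bernoulli shifts of finite entropy, dominance comes from \cite{GTW}. The
general proof in \cite{AGTW} splits off a Bernoulli factor by Austin's weak
Pinsker theorem \cite{Au}, and then shows that the generic extension is
Bernoulli relative to the other factor. This second step uses Thouvenot's
relative theory \cite{Th} (the very weak Bernoulli criterion and the theorem on
inverse limits), the theorem of \cite{GTW} on the entropy of a generic
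extension, and an example due to Rudolph or to Adler and Shields.

We keep the first step, and also the plan of finding a $G_\delta$ set and then
one point in it. None of the tools of the second step is needed. We arrange
that $\Xb$ is obtained from a factor by tossing a fair coin at each visit to a
fixed set. All blocks of tosses of a given length are then equally likely, so
\emph{every} permutation of blocks turns the tosses into another generating
sequence of tosses, with no error to correct afterwards. Enough permutations
are provided by Marton's coupling \cite{Ma} and Birkhoff's theorem on doubly
stochastic matrices. As a result, the projection from pairs (extension,
generator) to extensions is open onto its image, which is therefore a
$G_\delta$ set. The required example is given by a one-line formula.

For $\Z$-actions the only deep results we quote are the weak Pinsker theorem
and Ornstein's isomorphism theorem. Both are also used in \cite{AGTW}, and here
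they serve only to put $\Xb$ into the form just described. (The proof of the
weak Pinsker theorem does use Thouvenot's theory. What we simplify is the
passage from that theorem to dominance.)

In zero entropy, \cite{AGTW} and \cite{Lo} estimate the measure of Hamming
balls after an independent cutting and stacking. Ryzhikov \cite{Ry} found a
shorter proof for $\Z$-actions, by computing a variant of sequence entropy on
the conjugates of the product of $T$ with a Bernoulli shift. We use his dense
family of extensions, but need no invariant and no estimate: a disjointness
argument, in the spirit of del Junco \cite{dJ}, finishes the proof.

Some further debts should be recorded. Matchings of blocks have been used in
isomorphism proofs since \cite{O1} and \cite{KS}. The statement of Proposition
\ref{recode} belongs to the relative Ornstein theory, and our contribution is
its direct proof. Category arguments for generators go back to Burton and
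Rothstein; see \cite{BKS} and \cite{We}. Obtaining a generic property by
projecting from a larger Polish space is the method of King \cite{Ki}; see also
\cite{Me}.

\section{Coins over a factor}\label{sec-coins}

Fix an ergodic nonatomic system $\Zb$, with $\sigma$-algebra $\Zcal$, and a set
$A\in\Zcal$ of measure $a>0$. Let $\Wb=(W,\Wcal,\nu,R)$ be an extension of
$\Zb$. We regard $\Zcal$ as a subalgebra of $\Wcal$, and write $z$ for the
image of $w\in W$ in $\Zb$. For finite-valued functions on $W$ put
$d(f,f')=\nu\{f\ne f'\}$ and $f^R_J=(f\circ R^j)_{j\in J}$, where $J\subset\Z$.
Logarithms are to base $2$, and
\[
h(R,f\mid\Zcal)=\lim_n\tfrac1n H(f^R_{[0,n)}\mid\Zcal)
=\inf_n\tfrac1n H(f^R_{[0,n)}\mid\Zcal).
\]
The chain rule gives the usual inequality
\begin{equation}\label{ent}
h(R,f'\mid\Zcal)\le h(R,f\mid\Zcal)+H(f'\mid f^R_{[-k,k]}\vee\Zcal)
\qquad(k\ge0).
\end{equation}
Taking $k=0$ shows that $h(R,\cdot\mid\Zcal)$ is $d$-continuous on the
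$\{0,1\}$-valued functions.

\begin{defn}
A \emph{bit} is a measurable function $f:W\to\{0,1\}$ that vanishes off $A$. It
\emph{generates} if $f^R_\Z\vee\Zcal=\Wcal$. A generating bit is a \emph{coin}
if, conditionally on $\Zcal$, the values $f(R^jw)$ at the times $j$ with
$R^jw\in A$ are independent and uniform on $\{0,1\}$.
\end{defn}

If $f$ is a coin, then $w\mapsto(z,f^R_\Z(w))$ is an isomorphism onto a system
that depends only on $\Zb$ and $A$. Hence \emph{any two extensions of $\Zb$
that have coins are isomorphic over $\Zb$}.

\begin{lem}\label{max}
Every bit $f$ has $h(R,f\mid\Zcal)\le a$. A generating bit is a coin if and
only if equality holds.
\end{lem}

\begin{proof}
Given $z$, the word $f^R_{[0,n)}$ lies in a set of size $2^{v}$, where $v$ is
the number of visits to $A$ during $[0,n)$. The mean of $v$ is $na$. Thus
$H(f^R_{[0,n)}\mid\Zcal)\le na$, with equality exactly when the word is
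conditionally uniform on that set. Since $h$ is an infimum, it equals $a$
exactly when this holds for all $n$.
\end{proof}

The next lemma says that a self-map of the cube which loses little entropy is
close to a permutation. Let $\rho$ count the coordinates in which two words
differ.

\begin{lem}\label{cube}
Let $\om$ be uniform on $\{0,1\}^n$ and let $\ep>0$. For every map
$\phi:\{0,1\}^n\to\{0,1\}^n$ there is a permutation $\pi$ of $\{0,1\}^n$ with
\[
\E\,\rho(\phi(\om),\pi(\om))\le \ep n+\frac{n-H(\phi(\om))}{\ep}.
\]
\end{lem}

\begin{proof}
We begin with Marton's coupling. Put $\eta=\phi(\om)$ and
$p_i=\PP(\eta_i=1\mid\eta_1,\dots,\eta_{i-1})$. Obtain $\zeta_i$ from $\eta_i$
as follows, using fresh randomness for each $i$. If $p_i>\frac12$, change a $1$
to $0$ with probability $(p_i-\frac12)/p_i$; if $p_i<\frac12$, act
symmetrically; make no other change. Then $\zeta_i$ is uniform conditionally on
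$(\eta_j,\zeta_j)_{j<i}$, so $\zeta$ is uniform on $\{0,1\}^n$. Moreover
$\PP(\zeta_i\ne\eta_i)=\E|p_i-\frac12|$.

The binary entropy function satisfies $(p-\frac12)^2\le1-H(p)$, as one sees by
comparing second derivatives. Also $|t|\le\ep+t^2/\ep$ for all $t$, and
$\sum_i\E H(p_i)=H(\eta)$. Therefore
\[
\E\,\rho(\phi(\om),\zeta)=\sum_i\E|p_i-\tfrac12|
\le\ep n+\frac{n-H(\eta)}{\ep}.
\]
Both $\om$ and $\zeta$ are uniform, so their joint law is $2^{-n}$ times a
doubly stochastic matrix. By Birkhoff's theorem \cite{Bi} such a matrix is a
convex combination of permutation matrices. The left side above is linear in
the matrix, so one of these permutations satisfies the same bound.
\end{proof}

\begin{prop}\label{recode}
Suppose that $\Wb$ has a coin, and let $\ep>0$. Then every bit $f$ with
$h(R,f\mid\Zcal)>a-\ep^2$ is at distance less than $3\ep$ from a coin.
\end{prop}

\begin{proof}
Let $\xi$ be a coin. Consider a Rokhlin tower $F,RF,\dots,R^{N-1}F$ with
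$F\in\Zcal$. For $w\in F$, let $n(z)$ of the points $w,Rw,\dots,R^{N-1}w$ lie
in $A$. For a bit $c$, let $c^*(w)\in\{0,1\}^{n(z)}$ list the values of $c$ at
those points, and let $c^*$ be the empty word off $F$. Call $c$ a \emph{block
code} if it vanishes off the tower and, on $F$,
\[
c^*(w)=\phi_z(\xi^*(w))
\]
for some self-maps $\phi_z$ of $\{0,1\}^{n(z)}$ depending measurably on $z$.

Block codes approximate $f$. Indeed, first approximate $f$ by a bit measurable
with respect to $\xi^R_{[-k,k]}\vee\Zcal$. Then take a tower of height
$N\gg k$ and measure close to $1$, and set the bit to zero off the tower and on
its $k$ lowest and $k$ highest levels. So we may choose a tower of measure
greater than $1-\ep/2$ and a block code $c$ with $d(f,c)<\ep/2$ and
$h(R,c\mid\Zcal)>a-\ep^2$.

The bit $c$ is determined by $\Zcal$ and finitely many translates of $c^*$.
Given $z\in F$, the word $\xi^*$ has the law of a uniform
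$\om\in\{0,1\}^{n(z)}$. Hence, by \eqref{ent},
\[
a-\ep^2<h(R,c^*\mid\Zcal)\le H(c^*\mid\Zcal)=\int_F H(\phi_z(\om))\,d\nu .
\]
On the other hand $\int_F n(z)\,d\nu\le a\le1$.

Let $\pi_z$ be the first permutation, in some fixed order, that satisfies Lemma
\ref{cube} for $\phi_z$. Define a bit $\xi'$ by $(\xi')^*=\pi_z(\xi^*)$ on $F$
and $\xi'=\xi$ off the tower. Given $z$, we have applied a bijection to each of
a family of disjoint blocks of independent fair tosses. This is reversible and
preserves the law of the tosses, so $\xi'$ is a coin. Finally,
\[
d(c,\xi')\le\frac\ep2+\int_F\Big(\ep\,n(z)+\frac{n(z)-H(\phi_z(\om))}{\ep}\Big)
d\nu<\frac\ep2+\ep+\ep ,
\]
and so $d(f,\xi')<3\ep$.
\end{proof}

\section{Positive entropy implies dominance}\label{sec-pos}

Cocycles $S$ and $S'$ are \emph{cohomologous} if
$\hat S'=\Phi\hat S\Phi^{-1}$ for an automorphism of $Y$ of the form
$\Phi(x,u)=(x,\Phi_xu)$. We recall the relative form of Halmos's conjugacy
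lemma \cite{GW}, with its proof.

\begin{lem}\label{halmos}
Every cohomology class is dense in $\Scal$.
\end{lem}

\begin{proof}
Let $S,S'\in\Scal$, and take a Rokhlin tower for $T$ of height $N$ and measure
greater than $1-1/N$. Let $\Phi$ be $(\hat S')^j\hat S^{-j}$ over level $j$,
for $0\le j<N$, and the identity elsewhere. Then $\Phi$ has the required form,
and $\Phi\hat S\Phi^{-1}=\hat S'$ over all levels but the top one. This is a
set of measure greater than $1-2/N$.
\end{proof}

\begin{thm}\label{coin}
Let $\Zb$ and $A$ be as in Section \ref{sec-coins}, and suppose that $\Xb$ is
an extension of $\Zb$ with a coin $\xi$. Then
\[
\Scal_0=\{S\in\Scal:\hat S\text{ has a coin}\}
\]
is a dense $G_\delta$ set. For $S\in\Scal_0$, the transformations $\hat S$ and
$T$ are isomorphic over $\Zb$.
\end{thm}

\begin{proof}
The last assertion was noted before Lemma \ref{max}. Let $\Bcal$ be the Polish
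space of bits on $Y$, with the metric $d$. View $\xi$ as a bit on $Y$; then
$h(\hat S,\xi\mid\Zcal)=a$ for every $S$. By \eqref{ent}, for all $S\in\Scal$,
$f\in\Bcal$ and $k\ge0$,
\begin{equation}\label{low}
h(\hat S,f\mid\Zcal)\ge a-H(\xi\mid f^{\hat S}_{[-k,k]}\vee\Zcal).
\end{equation}
If $f$ generates for $\hat S$, the last term tends to $0$ as $k\to\infty$, and
$f$ is a coin by Lemma \ref{max}. Thus $\Scal_0$ is the projection to $\Scal$
of
\[
\Pcal=\{(S,f)\in\Scal\times\Bcal: f\text{ generates for }\hat S\}.
\]

\medskip
{\bf Part I}: \emph{$\Scal_0$ is a $G_\delta$ set.}
Each $f\circ\hat S^j$ depends continuously on $(S,f)$ in the metric $d$.
Therefore $H(\chi\mid f^{\hat S}_{[-k,k]}\vee\Zcal)$ is continuous in $(S,f)$,
for any fixed $k$ and $\chi:Y\to\{0,1\}$. If $(\chi_i)$ is a $d$-dense sequence
of such functions, then
\[
\Pcal=\bigcap_{i,l}\bigcup_k
\big\{(S,f):H(\chi_i\mid f^{\hat S}_{[-k,k]}\vee\Zcal)<1/l\big\}.
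\]
So $\Pcal$ is a $G_\delta$ set, and hence a Polish space.

We claim that the projection $\Pcal\to\Scal_0$ is open. Let $(S',f')\in\Pcal$
and $\ep>0$. Since $f'$ generates for $\hat S'$, there is a $k$ for which the
inequality
\[
H(\xi\mid (f')^{\hat S}_{[-k,k]}\vee\Zcal)<\ep^2
\]
holds at $S=S'$. It then holds for all $S$ in a neighbourhood $V$ of $S'$, and
\eqref{low} gives $h(\hat S,f'\mid\Zcal)>a-\ep^2$ on $V$. For each
$S\in V\cap\Scal_0$, Proposition \ref{recode} now provides an $f$ with
$(S,f)\in\Pcal$ and $d(f,f')<3\ep$. As $\ep$ and $V$ can be taken as small as
we like, the claim follows.

By Sierpi\'nski's theorem, a separable metrizable space that is a continuous
open image of a Polish space is Polish \cite[8.19]{Ke}. A Polish subspace of a
Polish space is a $G_\delta$ set \cite[3.11]{Ke}. This proves Part I.

\medskip
{\bf Part II}: \emph{$\Scal_0$ is dense.}
The set $\Scal_0$ is a union of cohomology classes, so by Lemma \ref{halmos} it
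is enough to find one element. We adapt the familiar two-point extension
$u\mapsto u+\xi(x)$ of the $2$-shift. Split $A$ into sets
$A_1,A_2,\ldots\in\Zcal$ of positive measure. Let $e_i$ be the $i$th unit
vector of the group $I=(\Z/2\Z)^{\N}$, and put
\[
S_xu=u+\xi(x)e_i,\qquad f(x,u)=u_i\qquad(x\in A_i).
\]
For $x\notin A$ let $S_x$ be the identity and let $f(x,u)=0$.

The $i$th digit can change only in a step that starts in $A_i$. Hence
$u_i=f(\hat S^n(x,u))$, where $n\ge0$ is the first time that $T^nx\in A_i$.
This time is $\Zcal$-measurable, and finite by ergodicity. So all the digits
are measurable with respect to the invariant $\sigma$-algebra
$f^{\hat S}_\Z\vee\Zcal$. So is $\xi$, because on $A_i$ it equals
$u_i\circ\hat S-u_i$ modulo $2$. Since $\xi$ generates for $T$, the bit $f$
generates for $\hat S$, and $S\in\Scal_0$.
\end{proof}

It remains to find a coin. The two results we quote are these.

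\begin{itemize}
\item \emph{The weak Pinsker theorem} \cite{Au}. For every $\ep>0$, an ergodic
system is isomorphic to the product of a Bernoulli shift and a system of
entropy less than $\ep$.
\item \emph{Ornstein's theorem} \cite{O1,O2}. Bernoulli shifts of equal
entropy, finite or infinite, are isomorphic.
\end{itemize}

\begin{thm}\label{pos}
If the ergodic system $\Xb$ has positive entropy, then it is dominant.
\end{thm}

\begin{proof}
Write $\Xb\cong\Xb_0\times\Bb$, where $\Bb$ is a Bernoulli shift of positive
entropy. Let $\Cb$ be the Bernoulli shift on the symbols $*,0,1$ with
probabilities $1-a,\,a/2,\,a/2$, where $0<a<1$ is so small that
$h(\Cb)<h(\Bb)$. By Ornstein's theorem $\Bb\cong\Bb'\times\Cb$ for a Bernoulli
shift $\Bb'$.

Let $\Zb$ be the factor generated by $\Xb_0\times\Bb'$ and the positions of the
stars. It is ergodic and nonatomic. Let $A$ be the set where the symbol of
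$\Cb$ at the origin is not a star, and let $\xi$ be that symbol on $A$ and zero
elsewhere. Then $\xi$ is a coin, and Theorem \ref{coin} applies.
\end{proof}

\begin{rmk}
The isomorphisms obtained are over $\Zb$, and hence over $\Xb_0$. So we have
also recovered the relative theorem of \cite{AGTW}: if $\Xb_0$ is ergodic and
$\Bb$ is a nontrivial Bernoulli shift, then the generic extension of
$\Xb_0\times\Bb$ is relatively Bernoulli over $\Xb_0$. This statement does not
use the weak Pinsker theorem.
\end{rmk}

\section{Zero entropy rules out dominance}\label{sec-zero}

\begin{defn}
For shift-invariant probability measures $\alpha,\beta$ on $\{0,1\}^\Z$, let
$\bar d(\alpha,\beta)$ be the least probability, over all joinings of $\alpha$
and $\beta$, that the two symbols at the origin differ.
\end{defn}

Joinings have weak$^*$ limit points, and the event in question is clopen.
Therefore the minimum exists, and closed $\bar d$-balls are weak$^*$ closed. We
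also use the classical fact that a Bernoulli shift is disjoint from every
system of zero entropy \cite{Fu}; Lemma \ref{disj} below contains a proof.

\begin{thm}\label{zero}
If the ergodic system $\Xb$ has zero entropy, then
$\{S\in\Scal:\hat S\cong T\}$ is meager. In particular $\Xb$ is not dominant.
\end{thm}

\begin{proof}
Put $q(x,u)=u_1$, and let $\alpha_S$ be the law of the process $q^{\hat S}_\Z$.
It depends weak$^*$ continuously on $S$. Let $f$ run through a countable
$d$-dense family of functions $X\to\{0,1\}$, and let $\beta_f$ be the law of
$f^T_\Z$. The sets
\[
\Fcal_f=\{S\in\Scal:\bar d(\alpha_S,\beta_f)\le1/4\}
\]
are closed. An isomorphism between $\hat S$ and $T$ carries $q$ to a function
on $X$, which is within $1/4$ of some $f$, and then $S\in\Fcal_f$. So it
suffices to show that each $\Fcal_f$ misses a dense set.

Let $B$ be an automorphism of $(I,\la)$ isomorphic to the $2$-shift. By Lemma
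\ref{halmos}, the cocycles $S$ with $\hat S=\Phi(T\times B)\Phi^{-1}$, where
$\Phi(x,u)=(x,\Phi_xu)$, are dense. For such an $S$, the measure $\alpha_S$ is
the law of the process defined by $q\circ\Phi$ under $T\times B$. Lift any
joining of $\alpha_S$ and $\beta_f$, relatively independently over $\alpha_S$,
to a joining of $T\times B$ and $\beta_f$. Call its coordinates $(x,u,\om)$.

The factor $(x,\om)$ is a joining of two systems of zero entropy, so it has
zero entropy. By disjointness $u$ is independent of $(x,\om)$. Each $\Phi_x$
preserves $\la$, so $q(\Phi(x,u))=(\Phi_xu)_1$ is uniform conditionally on
$(x,\om)$. It therefore differs from $\om_0$ with probability $1/2$. Thus
$\bar d(\alpha_S,\beta_f)=1/2$ and $S\notin\Fcal_f$.
\end{proof}

\section{Both theorems for amenable groups}\label{sec-amen}

Let $G$ be a countably infinite amenable group, and let
$\Xb=(X,\Xcal,\mu,\{T_g\}_{g\in G})$ be a free ergodic action. Let $\Scal(G)$
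be the Polish space of measure preserving actions on $Y$ of the form
$\hat S_g(x,u)=(T_gx,S^g_xu)$, with the topology of weak convergence for each
$g$. Dominance is defined as before.

We quote three results. The weak Pinsker theorem holds as stated above for free
ergodic $G$-actions \cite{Au}. Ornstein's theorem holds for Bernoulli shifts
over $G$ \cite{OW87}. A free ergodic $G$-action has the same orbits as a single
automorphism \cite{OW80,CFW}. Passing to $\Z$ by an orbit equivalence of a
factor is the device of \cite{RW}, also used in \cite{AGTW}. The theorems of
\cite{RW} and \cite{DP} on transferring relative entropy and relative
Bernoullicity will not be needed.

Let $\Zb$ be a free factor of $\Xb$, and let $T_0$ be an automorphism of its
space with the same orbits as $G$. Define $\gamma(z)\in G$ and $n(g,z)\in\Z$ by
$T_0z=\gamma(z)z$ and $gz=T_0^{n(g,z)}z$; both are unique by freeness. The
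formulas
\begin{equation}\label{oe}
R^\circ w=R_{\gamma(z)}w,\qquad R_gw=(R^\circ)^{n(g,z)}w
\end{equation}
set up a bijection between the extensions $\{R_g\}$ of $\Zb$ and the extensions
$R^\circ$ of $T_0$. It preserves orbits, so $T_0$ and $T^\circ$ are ergodic.
Two further properties follow from \eqref{oe}.

\begin{enumerate}
\item[(a)] A measure isomorphism over $\Zb$ between two extensions intertwines
the $G$-actions if and only if it intertwines the corresponding automorphisms.
\item[(b)] The bijection restricts to a homeomorphism from $\Scal(G)$ onto the
space $\Scal$ of cocycles over $T^\circ$. Indeed, each formula pieces together
transformations along a fixed countable partition, and this operation is weakly
continuous.
\end{enumerate}

\begin{thm}\label{pos-G}
If the free ergodic $G$-action $\Xb$ has positive entropy, then it is dominant.
\end{thm}

\begin{proof}
Construct $\Zb$, $A$ and $\xi$ exactly as in the proof of Theorem \ref{pos}.
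The action $\Zb$ is free, since it has a nontrivial Bernoulli factor. Given
$z$, the sequence $(\xi((T^\circ)^nx))_{n\in\Z}$ is the family
$(\xi(T_gx))_{g\in G}$, reindexed by a bijection that depends only on $z$.
Hence $\xi$ is a coin for $T^\circ$ over $T_0$. By Theorem \ref{coin} and (b),
there is a dense $G_\delta$ set in $\Scal(G)$ on which $\hat S^\circ$ is
isomorphic to $T^\circ$ over $\Zb$. Now apply (a).
\end{proof}

For the converse we need the disjointness used in Section \ref{sec-zero}. It is
well known, and we include the standard argument. For $K\subset G$, write $b_K$
for the family of translates of a function $b$ by the elements of $K$.

\begin{lem}\label{disj}
Let $b$ and $c$ be finite-valued functions in a measure preserving $G$-action,
not necessarily ergodic. Suppose that the translates of $b$ are independent and
that the process of $c$ has zero entropy. Then $b_G$ is independent of $c$.
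\end{lem}

\begin{proof}
Let $K,F\subset G$ be finite and nonempty. Choose a maximal $D\subset F$ for
which the sets $Kg$, $g\in D$, are disjoint. Then $F\subset K^{-1}KD$, so
$|D|\ge|F|/|K|^2$. Also
\[
|D|\,H(b_K)=H(b_{KD})\le H(c_F)+|D|\,H(b_K\mid c).
\]
Divide by $|D|$ and let $F$ run through a F{\o}lner sequence. Since
$H(c_F)=o(|F|)$, we get $H(b_K)\le H(b_K\mid c)$. So $b_K$ is independent of
$c$.
\end{proof}

\begin{thm}\label{zero-G}
If the free ergodic $G$-action $\Xb$ has zero entropy, then it is not dominant.
\end{thm}

\begin{proof}
Take $\Zb=\Xb$ in (a) and (b). Together with Lemma \ref{halmos}, they show that
every cohomology class is dense in $\Scal(G)$. The proof of Theorem \ref{zero}
now applies word for word, with $\{0,1\}^G$ in place of $\{0,1\}^\Z$, with the
fair Bernoulli action of $G$ as $B$, and with Lemma \ref{disj} giving the
disjointness.
\end{proof}

Theorems \ref{pos}, \ref{zero}, \ref{pos-G} and \ref{zero-G} together prove
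Theorem \ref{main}.

\end{document}
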